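\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zp}{\Z_p}
\newcommand{\Zbr}{\breve{\Z}_p}
\renewcommand{\O}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathbb H}
\newcommand{\WW}{\mathbb W}
\newcommand{\At}{\widetilde{\mathbf A}}
\newcommand{\Et}{\widetilde{\mathbf E}}
\newcommand{\BdR}{\mathbf B_{\mathrm{dR}}}
\newcommand{\Bcr}{\mathbf B_{\mathrm{crys}}}
\newcommand{\Acr}{\mathbf A_{\mathrm{crys}}}
\newcommand{\Dcr}{\mathbf D_{\mathrm{crys}}}
\newcommand{\DdR}{\mathbf D_{\mathrm{dR}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\be}{\mathbf e}
\newcommand{\bd}{\mathbf d}
\newcommand{\bmm}{\mathbf m}
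\newcommand{\bz}{\mathbf z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ve}{\varepsilon}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fit}{Fitt}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\len}{length}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

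\begin{document}

\title{Mazur--Tate elements, Fitting ideals and the Tate curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight $k\ge2$ and any level, and let $p$ be an odd prime at which its residual representation is irreducible. We prove that over every cyclotomic field the Mazur--Tate elements of $f$, multiplied by an explicit product of local constants, lie in the Fitting ideals of the dual Selmer groups. Over the $p$-power cyclotomic fields the constant is $1$ whenever $k\ge3$, with no condition on $f$ at $p$. This strengthens a theorem of Emerton, Pollack and Weston. The proof uses local cohomology classes normalized by the $q$-expansion of $f$, whose denominators we show are compensated by local torsion.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $f=\sum a_\nu q^\nu\in S_k(\Gamma_1(N),\psi,\overline\Q_p)$ be a newform with $k\ge2$. For $m\ge1$ and $0\le j\le k-2$, the modular symbols of $f$ define a Mazur--Tate element $\theta_{m,j}(f)\in\O[\G_m]$, where $\G_m=\Gal(\Q(\zeta_m)/\Q)$ and $\O$ is the ring of integers of a finite extension $L/\Qp$. Its value at a primitive character $\chi$ is
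$$
\chi(\theta_{m,j}(f))=\chi(-1)\cdot j!\cdot m^j\cdot\tau(\chi^{-1})\cdot\frac{L(f,\chi,j+1)}{(-2\pi i)^j\Omega_f^\pm}.
$$
The weak main conjecture, stated by Mazur and Tate \cite{MT} for elliptic curves, asks that this element lie in the Fitting ideal of a dual Selmer group.

Let $V$ be the space of the cohomological Galois representation $\rho_f$, let $T\subset V$ be a stable lattice, and put $A=V/T$ and $A^*=V^*/T^*$. We write
$$
\Sel_{m,j}=H^1_f(\Q(\zeta_m),A^*(-j))
$$
for the group of classes which are unramified away from $p$ and satisfy the Bloch--Kato condition at $p$. Emerton, Pollack and Weston \cite[Theorem A]{EPW} proved that there is a non-zero $C\in\O$ with $C\cdot\theta_{p^n,j}(f)\in\Fit(\Sel_{p^n,j}^\vee)$ for all $n$. They assume that $\rho_f|_{G_{\Qp}}$ is irreducible, that the Euler factor at $p$ has no pole at $s=j+1$, and that $\rho_f(G_{\Q(\zeta_{p^\infty})})$ contains $\mathrm{SL}_2(\O)$. Their method gives no bound for $C$.

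We replace these three hypotheses by the irreducibility of $\rhobar_f$, allow every $m$, and make the constant explicit. Write $m=Mp^n$ with $p\nmid M$, let $\varpi$ be a uniformizer of $\O$, and set $C_m=\prod_{\ell\mid m}C_{m,\ell}$, where
\begin{itemize}
\item $C_{m,\ell}=\ell-1$ if $\ell\nmid Np$ and $\rhobar_f$ is trivial on $G_{\Q_\ell(\zeta_m)}$;
\item $C_{m,p}=\varpi^h$ with $h=\len H^0(\Qp(\zeta_M),A(1))$, if $k=2$ and $p^2\mid m$;
\item $C_{m,\ell}=1$ in all other cases.
\end{itemize}

\subsection{Main results}

\begin{theoremA}
If $\rhobar_f$ is irreducible, then for all $m\ge1$ and $0\le j\le k-2$,
$$
C_m\cdot\theta_{m,j}(f)\in\Fit_{\O[\G_m]}(\Sel_{m,j}^\vee).
$$
\end{theoremA}

For odd $p$ and irreducible $\rhobar_f$, this proves \cite[Conjecture 10.1.2]{EPW} in every weight $k\ge3$.

\begin{corB}
Suppose that $\rhobar_f$ is irreducible. If $k\ge3$, or if $k=2$ and $H^0(\Qp,A(1))=0$, then for all $n$ and $j$,
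$$
\theta_{p^n,j}(f)\in\Fit_{\O[\G_{p^n}]}(\Sel_{p^n,j}^\vee).
$$
For $k=2$ this Fitting ideal always contains $\theta_{p^n,0}(f)-\theta_{1,0}(f)\sum_{\sigma\in\G_{p^n}}\sigma$.
\end{corB}

\begin{corC}
Suppose that $\rhobar_f$ is irreducible and that $C_m$ is a unit. Let $\chi:\O[\G_m]\to\O$ be a character with kernel $I_\chi$, and let $r_\chi$ be the $\O$-rank of $\Sel_{m,j}^\vee/I_\chi$. Then $\theta_{m,j}(f)\in I_\chi^{r_\chi}$.
\end{corC}

Neither kind of factor can be omitted from $C_m$; section \ref{sec:examples} has an example of each in which $C_m$ is best possible. We do not treat $p=2$ or reducible $\rhobar_f$.

In higher weight, Kim \cite{Kim1} obtained $C=1$ for $m=p^n$ at the central point when $p\nmid N$ and $k\le p-1$, under several further hypotheses. He treated $m=1$ in \cite{Kim2}, for large image and no pole. For elliptic curves there is work of Kim--Kurihara \cite{KK}, Kataoka \cite{Kataoka} and Bullach--Honnor \cite{BH}, the last two over general abelian fields; see Remark \ref{rmk:BH}.

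\subsection{Method of proof}
As in \cite{EPW}, we obtain $\theta_{m,j}(f)$ by pairing Kato's Euler system with local classes at $p$. The global cohomology is computed by an $r\times(r+1)$ matrix, and Kato's element is a multiple of its vector of maximal minors (Theorem \ref{thm:div}). An integral local class adds one row to this matrix, and the resulting determinant lies in the Fitting ideal. Determinants are used in this way in \cite{BH}.

Theorem \ref{thm:div} is only a tool here, and the ideas in its proof belong to others. For elliptic curves with large image, see Bullach--Burns \cite{BB}. The argument that avoids large image is an equivariant form of that of Xu \cite{Xu}, who credits it to Fan--Wan and to a preprint of OpenAI. The removal of the local term at $p$ is as in Sakamoto--Kurihara \cite{SK}.

\subsection{Local methods}
Our local classes are versions of those of \cite{EPW} and, for elliptic curves, of Otsuki \cite{Otsuki}. In \cite{EPW} they are normalized inside a representation of $\mathrm{GL}_2(\Qp)$, which carries no information about periods. We normalize them instead by restricting \'etale cohomology to the Tate curve. This idea is due to Colmez and Wang \cite{CW}. Theorem \ref{thm:tate} is in substance the integrality of their Kirillov model at the newvector, and we give a direct proof.

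The resulting classes are in general not integral. The main new point is Theorem \ref{thm:local}, which says that they are sums of \emph{admissible} classes. An admissible class replaces $g$ rows of the global matrix by $g+1$ new ones, and this is enough for the Fitting ideal. A pole of the Euler factor is handled by a boundedness argument which uses all $j$ at once.

\subsection{Normalizations}
Fix $\C\cong\overline\Q_p$, write $e(r)=e^{2\pi ir}$ and $\zeta_m=e(1/m)$, and let $\sigma_a(\zeta_m)=\zeta_m^a$. For $r\in\Q$ and a polynomial $P$ of degree at most $k-2$, put
$$
\lambda^\pm(r,P)=\frac{\pi i}{\Omega_f^\pm}\Bigl(\int_\infty^rf(z)P(z)\,dz\pm\int_\infty^{-r}f(z)P(-z)\,dz\Bigr),\qquad\lambda=\lambda^++\lambda^-,
$$
$$
\theta_{m,j}(f)=\sum_{a\in(\Z/m\Z)^\times}\lambda\bigl(-a/m,(mz+a)^j\bigr)\,\sigma_a^{-1}.
$$
We require of the periods only that
\begin{equation}\label{eqn:periods}
\lambda^\pm\bigl(-a/m,(mz+a)^j\bigr)\in\O\quad\text{for all }a,\ m,\ j.
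\end{equation}
The periods of \cite[\S10.1]{EPW} have this property by definition. The statement of Theorem A is unchanged by enlarging $L$, and we do so freely. We write $\F=\O/\varpi$, and $\Pol$ for the polynomials in $\Zp[z]$ of degree at most $k-2$.

\subsection{Organization of the paper}
Part 1 constructs the local classes and proves their admissibility. Part 2 relates them to Mazur--Tate elements and to Fitting ideals, and deduces the results above.

\part{The local theory}

\section{Rings and an explicit reciprocity law}

In this section $T'$ is a stable lattice in any de Rham $L$-representation $V'$ of $G_{\Qp}$. Unadorned tensor products with period rings are over $\Zp$, and $\partial u$ denotes the cocycle $\sigma\mapsto(\sigma-1)u$.

\subsection{Rings}
Let $\Et$ be the tilt of $\C_p$, with valuation ring $\Et^+$ and maximal ideal $\Et^{++}$. Let $\At\supset\At^+\supset\At^{++}$ be their Witt vectors, so that $\At^+/\At^{++}=\Zbr:=W(\overline\F_p)$. Put
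$$
\ve=(\zeta_{p^n})_n,\qquad\mu=[\ve]-1,\qquad\omega=\mu/\varphi^{-1}(\mu),\qquad t=\log[\ve].
$$
Since $\varphi^i\to0$ on $\At^{++}$, a power series in $\varphi$ with coefficients in $\O$ acts on $T'\otimes\At^{++}$, bijectively if its constant term is a unit.

The ring $\At_\mu=\At^+[1/\varphi^n(\mu):n\ge0]$ lies in both $\At$ and $\Bcr$, and $\At_\mu/p^a=W_a(\Et)$. Set
$$
\cA=\At_\mu/\At^{++},\qquad\cP_0=\At_\mu/\At^+=\cA/\Zbr.
$$
Both are $p$-torsion-free, and are discrete Galois modules modulo $p^a$. For $b\in\At^+$ the equation $\varphi(v)-\omega^rv=b$ can be solved in $\At^+$, first modulo $p$ and then by successive approximation. Hence
\begin{equation}\label{eqn:solve}
(\varphi-1)u=b/\mu^r\quad\text{has a solution }u\in\varphi^{-1}(\mu)^{-r}\At^+.
\end{equation}
So $0\to\Zp\to\cA\xrightarrow{\varphi-1}\cA\to0$ is exact. For $K/\Qp$ algebraic we get a connecting map
$$
\delta:(T'\otimes\cA)^{G_K}\to H^1(K,T'),\qquad\delta\circ\varphi=\delta.
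$$

\subsection{Polar parts}
Let $\cP=\prod_{i\in\Z}\BdR/\BdR^+$. We let $a\in\At^+$ act on the $i$-th factor through $\varphi^i(a)$, and put $(\varphi x)_i=x_{i+1}$. Non-zero Teichm\"uller elements act invertibly on $\cP$. Define $\iota=(\iota_i):\cA\to\cP$ by $\iota_i(y)=\varphi^i(y)\bmod\BdR^+$.

An element $a\in\At^+$ with $\varphi^i(a)\in t\BdR^+$ for all $i\ge0$ is divisible by $\mu$ \cite[Proposition 2.4.1]{EPW}. Thus $\iota$ embeds $\cP_0$ in $\cP$.

Let $\cA_c\subset\cA[1/p]$ consist of the classes of fractions with numerator in $\At^{++}[1/p]$ and denominator a product of elements $\varphi^i(\omega)$. As $\omega$ maps to $p$ in $\Zbr$, we have $\cA_c\cap\Zbr[1/p]=0$, so $\iota$ is injective on $\cA_c$. Every $v\in\BdR/\BdR^+$ is represented by some $b/\omega^r$ with $b\in\At^{++}[1/p]$, and $\varphi^i(\omega)$ is a unit of $\BdR^+$ for $i\ne0$. So there is a unique $s(v)\in\cA_c$ with $\iota_0s(v)=v$ and $\iota_is(v)=0$ for $i\ne0$. The map $s$ is $\Zbr$-linear and Galois equivariant.

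\subsection{An explicit reciprocity law}
The first part of the next result is an elementary form of \cite[Proposition VI.3.4]{Colmez}.

\begin{prop}\label{prop:exp}
Let $K/\Qp$ be finite, $v\in(V'\otimes\BdR/\BdR^+)^{G_K}$ and $w\in(V'\otimes\cA)^{G_K}$.
\begin{enumerate}
\item We have $\delta(s(v))=\exp(v)$. If $V'^{G_K}=0$ and $\iota_i(w)=0$ for almost all $i$, then $\delta(w)=\exp(\sum_i\iota_i(w))$.
\item Suppose that $Q(\varphi)w=s(v)$, where $Q\in\O[X]$ and $Q(0)\in\O^\times$. Then $\delta(yw)\in H^1_f(K,V')$ for all $y\in\Zbr^{G_K}$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with (2). Represent $s(v)$ by $\tilde s=b/\omega^r$ with $b\in V'\otimes\At^{++}$. For $i\ge1$ we have $\varphi^i(\omega)\in p\Acr^\times$, so $\varphi^i(\tilde s)\to0$ in $V'\otimes\Acr$. Hence the series $w'=Q(\varphi)^{-1}\tilde s$ converges in $V'\otimes\Bcr$.

Lift $w$ to $\tilde w\in V'\otimes\At_\mu$ with $Q(\varphi)\tilde w=\tilde s$. Then $\partial\tilde w=Q(\varphi)^{-1}\partial\tilde s=\partial w'$, and this cocycle has values in $V'\otimes\At^{++}$. Choose $u\in V'\otimes\At_\mu$ with $(\varphi-1)u=y\tilde w$, and put
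$$
U=u+\sum_{i\ge0}\varphi^i(yw')\in V'\otimes\Bcr.
$$
The cocycle $\partial U$ has values in $V'\otimes\At_\mu$, is fixed by $\varphi$, and agrees with $\partial u$ modulo $\At^{++}$. So it has values in $V'$ and represents $\delta(yw)$. This proves (2).

Now take $Q=y=1$ and choose $u$ as in \eqref{eqn:solve}. Then $\varphi U=U$ and $U\equiv v$ modulo $V'\otimes\BdR^+$. So $\partial U$ represents $\exp(v)$, by the definition in \cite{BK}. Finally, in the second assertion of (1), the element $w-\sum\varphi^{-i}s(\iota_iw)$ lies in $(V'\otimes\Zbr)^{G_K}$. On this finite-dimensional space $\varphi-1$ is injective, hence bijective, so $\delta$ vanishes there.
\end{proof}

\subsection{Almost integral elements}
Call $x\in T'\otimes\cP$ \emph{almost integral} if it is killed by some $\varphi^n(\mu)^r$ and $[u]x\in T'\otimes\cP_0$ for all $u\in\Et^{++}$. Such elements form a module over $\O\otimes\At^+$ which is stable under $\varphi^{\pm1}$.

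\begin{lemma}\label{lemma:star}
\begin{enumerate}
\item For $\eta\in\At^{++}$ and $x$ almost integral there is an element $\eta*x\in T'\otimes\cA$ with $\iota(\eta*x)=\eta x$. This product is $\At^+$-bilinear, $\O$-linear and Galois equivariant.
\item If $w\in V'\otimes\cA$ and $\iota(w)$ is almost integral, then $w\in T'\otimes\cA+V'\otimes\Zbr$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=\varphi^n(\mu)^r$ kill $x$. For $u\ne0$ lift $[u]x$ to $T'\otimes\rho^{-1}\At^+$, and divide the lift by $[u]$ to get $x_u\in T'\otimes\At$. It is well defined modulo $[u]^{-1}\At^+$, and these classes are compatible as $u$ varies.

Given $a$, we have $\eta\in[u]\At^{++}+p^a\At^+$ once $u$ has small enough valuation. Then $\eta x_u$ is independent of all choices modulo $\At^{++}+p^a\At$. Let $\eta*x$ be the limit over $a$. It lies in $T'\otimes\rho^{-1}\At^+/\At^{++}$, and $[u]\iota(\eta*x)=[u]\eta x$. The other properties are clear from the construction.

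For (2), the image of $w$ in $(V'/T')\otimes\cP_0$ is killed by every $[u]$. But $W_a(\Et)/W_a(\Et^+)$ has no non-zero element with this property.
\end{proof}

\section{The Tate curve}

From now on $\rhobar_f$ is irreducible. Being odd, it is absolutely irreducible, and all stable lattices in $V$ are homothetic.

\subsection{Realizations}\label{sec:real}
Let $Y/\Q$ be the modular curve of elliptic curves $\mathcal E$ with an embedding of the group scheme of $N$-th roots of unity. (For $N\le4$ we pull everything back to a larger level.) Put $\cM=\Hom(\Sym^{k-2}T_p\mathcal E,\Zp)(k-2)$. Then $V^*$ is the $f$-part of $H^1(Y_{\overline\Q},\cM(1))\otimes L$. We take $T^*$ to consist of the classes which come from cohomology with coefficients in $\cM(1)\otimes\O$. The symbols $\lambda^\pm$ define Betti classes $h_f^\pm\in V^*$.

\begin{lemma}\label{lemma:betti}
The classes $h_f^\pm$ lie in $T^*$.
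\end{lemma}

\begin{proof}
If $p\nmid m$, the polynomials $(mz+a)^j$ span $\Pol$. So by \eqref{eqn:periods} our symbols are integral on $\{\infty,r\}\otimes\Pol$ for $r\in\Z_{(p)}$. Given $g\in\Gamma_1(N)$, choose $r$ distinct from $\infty$ and $g\infty$ in $\mathbb P^1(\F_p)$. Then $\{\infty,g\infty\}=\{\infty,r\}-g\{\infty,g^{-1}r\}$, so the cocycles defining $h_f^\pm$ are integral.
\end{proof}

We view $f$ as the basis of $\mathrm{Fil}^0\DdR(V^*)$ which on the Tate curve $\mathbb G_m/q^\Z$ equals $f(q)\frac{dq}q$ times the $(k-2)$-th power of the canonical differential. Choose $\be\in\DdR(V)$ with $\langle\be,f\rangle=1$. For $0\le j\le k-2$, the element $\be_j=t^{-1-j}\be\otimes\ve^{1+j}$ is a basis of
$$
\DdR(V(1+j))/\mathrm{Fil}^0=(V(1+j)\otimes\BdR/\BdR^+)^{G_{\Qp}}.
$$

\subsection{Integrality of the Kirillov function}
Let $H=G_{\Qp(\zeta_{p^\infty})}$ and $\Gamma=G_{\Qp}/H$, and let $\gamma_c\in\Gamma$ have cyclotomic character $c$. For $P\in\Pol\otimes L$ define $x_P\in V(1)\otimes\cP$ by $(x_P)_i=0$ for $i<0$ and
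$$
(x_P)_i=a_{p^i}\sum_{l\ge0}\frac{P^{(l)}(0)}{(p^it)^{l+1}}\;\be\otimes\ve\qquad(i\ge0).
$$
It is fixed by $H$ and killed by $\mu^{k-1}$. For $r\in\Z[1/p]$ we have $[\ve^r]=e(r)\exp(rt)$ in $\BdR^+$. It follows that for $a\in\Zp$,
\begin{equation}\label{eqn:xP}
\gamma_cx_P=x_{P(z/c)},\qquad[\ve^a]x_P=x_{P(z+a)},\qquad([\ve^r]x_{(z-r)^j})_i=e(p^ir)(x_{z^j})_i.
\end{equation}

\begin{theorem}\label{thm:tate}
For $P\in\Pol$, the element $x_P$ is almost integral for the lattice $T(1)$.
\end{theorem}

\begin{proof}
Fix a non-zero $u\in\Et^{++}$, and let $U$ be the circle $|q|=|u|$ over $\C_p$. The Tate curve gives a $G_{\Qp}$-equivariant map $U\to Y$. Let $U_\infty\to U$ be the perfectoid $\Zp(1)$-cover obtained by adjoining $q^{1/p^\infty}$. Let $\tau$ be the generator $\ve$ of its Galois group, and put $\tilde q=[q^\flat]$.

The Tate module has basis $\ve$, $(q^{1/p^n})_n$. So $\cM|_U$ is the dual of $\Pol$, on which $\tau$ acts by $P(z)\mapsto P(z+1)$ and $G_{\Qp}$ acts through $\gamma_cP=P(z/c)$.

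By \cite[Theorem 6.5]{Scholze}, the inflation map
$$
H^1(\Zp(1),\cM(1)\otimes\mathbb A_{\inf}(U_\infty))\hookrightarrow H^1(U,\cM(1)\otimes\mathbb A_{\inf})
$$
has cokernel killed by $[u']$ for every $u'\in\Et^{++}$. Elements of $\mathbb A_{\inf}(U_\infty)$ are series $\sum_{x\in\Z[1/p]}b_x\tilde q^x$ with $b_x\in[u]^{-x}\At^+$. Project onto the term $x=1$. There $\tau$ acts as $[\ve]$ times a unipotent operator, so $\tau-1$ becomes bijective once $\mu$ is inverted. Hence
$$
H^1(\Zp(1),\cM(1)\otimes[u]^{-1}\At^+\tilde q)\cong H^0(\Zp(1),\cM(1)\otimes[u]^{-1}\cP_0\,\tilde q).
$$
Restrict a class of $V^*$ to $U$, multiply by $[u']$, apply these maps, divide by $[u']$, and evaluate at $P$. This defines $\kappa_P\in V(1)\otimes\cP$. It is fixed by $H$ and satisfies the first two relations of \eqref{eqn:xP}. Moreover $[uu']\kappa_P\in T(1)\otimes\cP_0$ for $P\in\Pol$. As $u$ and $u'$ are arbitrary, it suffices to show that $\kappa_P=\pm x_P$.

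Take first $P=1$. Evaluation at $1$ sends $h\in V^*$ to a class in $H^1(U,L(1))$. After inverting Teichm\"uller elements, its image in the cohomology of $\mathbb A_{\inf}(1)$ is given by a cocycle $\tau\mapsto\sum b_x\tilde q^x\otimes\ve$. We have $\kappa_1(h)=\iota(b_1/\mu)\otimes\ve$. The class is fixed by $\varphi$, so $b_{p^i}\equiv\varphi^i(b_1)$ modulo $\varphi^i(\mu)$.

We now use Faltings' description of the Hodge--Tate decomposition of $V^*$ (\cite{Faltings}; see \cite{RC} for a pro-\'etale account). It says that the projection $V^*\otimes\C_p\to(L\otimes\C_p)f$ coming from the de Rham comparison is induced by the relative Hodge--Tate map of $\cM$. Over $U$ that map is evaluation at $1$, up to sign. So the image of $h$ in $H^1(U,\widehat{\O}_U(1))\otimes L=\Omega^1(U)\otimes L$ is
$$
\sum_{x\in\Z}(b_x\bmod t)\,q^x\,\frac{dq}q=\pm(\langle\be,h\rangle\bmod t)\,f(q)\,\frac{dq}q.
$$
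For $i\ge0$ we have $\varphi^i(\mu)\equiv p^it\bmod t^2$, and for $i<0$ the element $\varphi^i(\mu)$ is a unit of $\BdR^+$. Therefore $\kappa_1=\pm x_1$.

In general $\kappa_P$ is killed by $\mu^{k-1}$, so its components vanish for $i<0$. By Galois equivariance, $(\kappa_{z^j})_i=\alpha_{i,j}t^{-1-j}\be\otimes\ve$ with $\alpha_{i,j}\in L$. Taking logarithms in $[\ve]\kappa_P=\kappa_{P(z+1)}$ gives $p^it(\kappa_P)_i=(\kappa_{P'})_i$ for $i\ge0$. So $p^i\alpha_{i,j}=j\alpha_{i,j-1}$ for $j\ge1$, and $\kappa_{z^j}=\pm x_{z^j}$ by induction.
\end{proof}

\section{Local cohomology classes}\label{sec:classes}

\subsection{Notation}\label{sec:weights}
Fix $j$, and put $T'=T(1+j)$, $V'=V(1+j)$ and $A'=V'/T'$. Let $F/\Qp$ be finite unramified, let $F_n=F(\zeta_{p^n})$, and let $h=\len H^0(F,A')$. The letter $y$ will denote an element of $\O_F\otimes\O$. By Saito \cite{Saito},
$$
E(X):=1-a_pp^{-1-j}X+\psi(p)p^{k-3-2j}X^2=\det(1-\varphi X\mid\Dcr(V')),
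$$
and the Frobenius eigenvalues on the kernel of monodromy in $\mathbf D_{\mathrm{pst}}(V)$ have weight $k-1$ or $k-2$.

Suppose that $V|_{G_{\Qp}}$ contains a twist of $L(-a)$ by a character of finite order. Then $a\in\{0,k-1\}$ and $2a\in\{k-1,k-2\}$, so $a=0$ and $k=2$. It follows that $V'^{G_K}=0$ for every finite $K/\Qp$. It also follows that $H^0(F_\infty,V)$ has dimension at most one, and vanishes if $k\ge3$.

\subsection{Construction}
Let $\cN=(V\otimes\Zbr)^{G_{\Qp}}$, which has dimension at most one. We extend $\eta*x_P$ linearly to $P\in\Pol\otimes L$. Since $\mu x_1=0$, we have $\gamma_c(\mu*x_1)=([\ve^c]-1)*x_1=c(\mu*x_1)$, and so $\mu*x_1\in\cN(1)$.

For $\deg P<k-2$, write $P(z)=Q(z+1)-Q(z)$ and put $\tilde x_P=\mu*x_Q$. This is an $H$-invariant lift of $x_P$ to $V(1)\otimes\cA$, well defined modulo $\cN(1)$. Expanding $([\ve^a]-1)/\mu$ in powers of $\mu$ and using \eqref{eqn:xP}, we find that modulo $\cN(1)$
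$$
([\ve^a]-1)*x_P\equiv\tilde x_{P(z+a)-P(z)}\quad(a\in\Zp),\qquad\gamma_c\tilde x_P\equiv\tilde x_{P(z/c)}.
$$
For $r\in\Qp$ put
$$
d_r=\Bigl(([\ve^r]-1)*x_{(z-r)^j}+\tilde x_{(z-r)^j-z^j}\Bigr)\otimes\ve^j\in V'\otimes\cA.
$$
These congruences and the identity $[\ve^{r+a}]-1=([\ve^r]-1)[\ve^a]+([\ve^a]-1)$ give $d_{r+a}\equiv d_r$ and $\gamma_cd_r\equiv d_{cr}$ modulo $\cN(1+j)$.

The group $\Gamma$ acts on $\cN(1+j)$ by a character of infinite order. So for $r\in p^{-n}\Z$ we can change $d_r$ by a unique element of $\cN(1+j)$ to make it invariant under $G_{\Qp(\zeta_{p^n})}$, and we do so. By Proposition \ref{prop:exp} and \eqref{eqn:xP},
\begin{equation}\label{eqn:dr}
\delta(yd_r)=j!\exp\Bigl(\sum_{i\ge0}\frac{a_{p^i}}{p^{i(j+1)}}\,\varphi^i(y)\,(e(p^ir)-1)\,\be_j\Bigr)\in H^1_f(F_n,V').
\end{equation}

If $j<k-2$, we likewise change $\tilde x_{z^j}\otimes\ve^j$ into a $G_{\Qp}$-invariant element $w_j$. If $j=k-2$, then by section \ref{sec:weights} no root of $E$ is a root of unity. Define
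$$
c_j(y)=\begin{cases}\delta(yw_j)&j<k-2,\\ j!\exp\bigl(E(\varphi)^{-1}(y)\,\be_j\bigr)&j=k-2,\end{cases}
\qquad c_j(y,r)=\delta(yd_r)+\res c_j(y).
$$
The classes $c_j(y,r)\in H^1(F_n,V')$ are linear in $y$ and Galois equivariant in $(y,e(r))$. Corestriction in the unramified direction corresponds to the trace on $y$.

\subsection{Admissible classes}
For a $g\times(g+1)$ matrix $D$, let $\bmm(D)$ be the column vector of signed maximal minors, so that $\det\binom xD=x\cdot\bmm(D)$ for every row $x$.

Let $(R,\fm)$ be a local factor of $\O[\Gal(F_n/\Qp)]$; we assume $R/\fm=\F$. Give $T'_R=T'\otimes_\O R$ the diagonal action. By Shapiro's lemma, $H^1(F_n,T')$ is the direct sum of the groups $H^1(\Qp,T'_R)$.

\begin{defn}\label{def:adm}
Let $\kappa\in R$, $c_1\in H^1_f(\Qp,V'_R)$ and $g\ge0$. We call the class $\kappa^gc_1$ \emph{admissible} if there are $v\in(T'_R)^g$, cocycles $\xi\in Z^1(\Qp,T'_R)^{g+1}$ and a $g\times(g+1)$ matrix $D$ over $R$ such that:
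\begin{enumerate}
\item the entries of $v$ are invariant and linearly independent modulo $\fm$;
\item $D\xi=\kappa\,\partial v$, and the entries of $\bmm(D)$ generate the unit ideal of $R[1/p]$;
\item the class of $\xi$ in $H^1(\Qp,V'_R)^{g+1}$ is $\bmm(D)c_1$.
\end{enumerate}
Let $\cL_n\subset H^1_f(F_n,V')$ be the module over the group ring generated by the admissible classes.
\end{defn}

The case $g=0$ shows that $\cL_n$ contains the image of $H^1_f(F_n,T')$. Suppose that $c$ is admissible over $F$ with $\kappa=1$. Multiplying $\xi$ and $\kappa$ by the norm element of $\Gal(F_n/F)$ shows that
\begin{equation}\label{eqn:res}
[F_n:F]^g\res c\in\cL_n.
\end{equation}

\begin{theorem}\label{thm:local}
Let $r\in p^{-n}\Z$. If $k\ge3$ or $n\le1$, then $p^{nj}c_j(y,r)\in\cL_n$. If $k=2$, then $\varpi^hc_0(y,r)\in\cL_n$.
\end{theorem}

For $k\ge3$ and $n\ge1$, the number $(k-1)p^n$ divides $p^{n(k-2)}$ in $\Zp$. So the theorem follows from Propositions \ref{prop:ram} and \ref{prop:unr}.

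\subsection{The ramified part}

\begin{prop}\label{prop:ram}
Let $n\ge1$ and $r\in p^{-n}\Z$. Then $p^{nj}\delta(yd_r)\in\cL_n$. If $j<k-2$, then also $p^{nj}\res c_j(y)\in\cL_n$.
\end{prop}

\begin{proof}
Let $w$ be $p^{nj}yd_r$ or $p^{nj}yw_j$. Then $\delta(w)\in H^1_f$, by \eqref{eqn:dr} or by Step 1 in the proof of Proposition \ref{prop:unr}.

The monomial $z^i$ is an integral combination of falling factorials $(z)_l$ with $l\le i$. Each $(z)_l$ is the difference of $(z)_{l+1}/(l+1)$, and $l+1$ divides $p^i$ in $\Zp$. So for $i<k-2$ we can write $(p^nz)^i=Q(z+1)-Q(z)$ with $Q\in\Pol$. By Theorem \ref{thm:tate},
$$
w\in T'\otimes\cA+F\otimes\cN(1+j).
$$
If $\cN=0$ we are done.

Otherwise the inertia invariants of $T$ have rank one. Let $T^0\subset T'$ be their twist, and let $\nu$ be the twist of a basis of $(T\otimes\Zbr)^{G_{\Qp}}$. Write $w\equiv y'\nu$ modulo $T'\otimes\cA$. Applying $\gamma_{1+p^n}-1$ shows that $p^n(j+1)y'\in\O_F\otimes\O$.

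We produce one element with the largest such denominator. Put
$$
G(Z)=\Bigl(Z\frac d{dZ}\Bigr)^j\,\frac{Z-1}{Z^{p^n}-1},\qquad w^0=\bigl(G([\ve^{1/p^n}])-G(1)\bigr)\nu.
$$
Here $G([\ve^{1/p^n}])\in\At_\mu$. The expression in parentheses lies in $\cA_c$, and its polar parts lie in $\Qp(\zeta_{p^n})t^{-1-j}$. So $w^0$ is $G_{F_n}$-invariant, and $\delta(yw^0)\in H^1_f$ by Proposition \ref{prop:exp}. The generating series of the Bernoulli polynomials gives
$$
p^n(j+1)G(1)=\sum_{l=0}^j\binom{j+1}lB_l\,p^{nl}\equiv1\pmod p.
$$
Hence $w$ differs from some $yw^0$ by an invariant element of $T'\otimes\cA$. It remains to show that $\delta(yw^0)\in\cL_n$ when $y$ generates a normal basis of $\O_F$.

Fix $R$ and a topological generator $\gamma$ of $\Gamma$. The $R$-module $(T^0_R\otimes\Zbr)^H$ is free of rank one. Let $\varphi-1$ and $\gamma-1$ act on it by $a\in R$ and $b\in R$. Then $b$ is invertible in $R[1/p]$. Under Shapiro's lemma $yw^0$ corresponds to $\sum_{0\le i<[F_n:F]}\gamma^i(yw^0)$. By the congruence above this has the form $d-\nu'/b$, where $d\in T^0_R\otimes\cA$ and $\nu'$ is a basis of $(T^0_R\otimes\Zbr)^H$.

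Choose $u\in T^0_R\otimes\cA$ with $(\varphi-1)u=d$, and $u'\in T^0_R\otimes\Zbr$ with $(\varphi-1)u'=\nu'$. Our class $c$ is that of $\partial(u-u'/b)$. Put
$$
v=\nu'-au'\in T^0_R,\qquad\xi_0=\partial(bu-u'),\qquad\xi_1=\partial(au-\nu'/b).
$$
These cocycles have values in $T^0_R$ and classes $bc$ and $ac$, and $a\xi_0-b\xi_1=\partial v$. If $a$ or $b$ is a unit, then $c$ is integral. Otherwise $v\equiv\nu'$ is non-zero and invariant modulo $\fm$, so $\pm c$ is admissible with $D=(a,-b)$.
\end{proof}

\subsection{The unramified part}

\begin{prop}\label{prop:unr}
\begin{enumerate}
\item We have $c_j(y)\in\cL_0$ and $\res c_j(y)\in\cL_1$.
\item The class $\varpi^hc_j(y)$ comes from $H^1(F,T')$.
\item If $j=k-2$ and $n\ge1$, then $(k-1)p^n\res c_j(y)\in\cL_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\cD=(T'\otimes\cA)^{G_{\Qp}}$ and $\cD_0=(T'\otimes\Zbr)^{G_{\Qp}}$. Then $\cD_0\subset\Dcr(V')$ has rank at most one. It vanishes if $j<k-2$, since then $0$ is not a Hodge--Tate weight of $V'$. Let $b(X)$ be the characteristic polynomial of $\varphi$ on $\cD_0$. The element $x=x_{z^j}\otimes\ve^j$ is almost integral, and
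$$
E(\varphi^{-1})x=\iota s(j!\be_j).
$$

\emph{Step 1.} We claim that $c_j(y)\in H^1_f$, and that there is a $w\in\cD[1/p]$ such that:
\begin{itemize}
\item $\iota(w)$ is non-zero and almost integral, and $\iota_i(w)=0$ for $i\ll0$;
\item as $y$ varies, $c_j(y)$ and $\delta\bigl(b(\varphi^{-1})^{-1}(y)\,w\bigr)$ run through the same set.
\end{itemize}
We use the identity $\delta(y\cdot Q(\varphi^{-1})w)=\delta(Q(\varphi)(y)\cdot w)$. Write $E=E_1E_0$, where $E_1$ collects the factors $1-\beta X$ with $\beta$ a unit. Then $E_0/E_0(1)\in\O[X]$, and $E_0(\varphi)/E_0(1)$ is invertible on $\O_F\otimes\O$.

If $j<k-2$, take $w=w_j$. As $\cD_0=0$, we have $E(\varphi^{-1})w=s(j!\be_j)$. Proposition \ref{prop:exp}(2), applied to $\varphi^{-\deg E_1}E_0(\varphi^{-1})w$, gives $c_j(y)\in H^1_f$.

If $j=k-2$, then $c_j(y)\in H^1_f$ by definition, and $\deg E_1\le1$. The element $w'=s(j!\be_j)/E_0(1)$ has the required properties unless $E_1=1-\beta X$ and $\cD_0=0$. In that case let $V''$ be the unramified twist of $V'$ which multiplies $\varphi$ by $\beta^{-1}$, both on $\cD$ and on $\Dcr$. Then $\Dcr(V'')^{\varphi=1}\ne0$ and $H^0(\Qp,V'')=0$. So the exponential of $V''$ vanishes on its one-dimensional tangent space. By Proposition \ref{prop:exp}(1), $w'=(1-\beta\varphi^{-1})w$ for some $w\in\cD[1/p]$. The operator $1-\beta\varphi^{-1}$ is injective on sequences that vanish for $i\ll0$. Hence $\iota(w)=E_0(\varphi^{-1})x/E_0(1)$, and $w$ is as required.

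\emph{Step 2.} Let $\mathcal S=\O[\varphi^{\pm1}]$, and put
$$
J=\cD\cap(\mathcal Sw\oplus\cD_0[1/p]),\qquad B=(\mathcal Sw\oplus\cD_0[1/p])/J.
$$
By Lemma \ref{lemma:star}(2), $B$ embeds in $(A'\otimes\Zbr)^{G_{\Qp}}$. As an $\O$-module the latter is isomorphic to the inertia invariants of $A'$, and its $\varphi^{[F:\Qp]}$-invariants have length $h$. In particular $J/\cD_0\cong I$ for an ideal $I$ of finite index in $\mathcal S$.

Let $R$ be a local factor of $\O[\Gal(F/\Qp)]$, and let $y_R$ be a basis of $(R\otimes\Zbr)^{G_{\Qp}}$. Write $\varphi y_R=\tau^{-1}y_R$, and map $\mathcal S$ to $R$ by $\varphi\mapsto\tau$. Let $\fn\subset\mathcal S$ be the preimage of $\fm$. The $R$-components of the $c_j(y)$ are the multiples of $c=b(\tau)^{-1}\delta(wy_R)$.

The module $J_\fn$ has rank one and no $\varpi$-torsion, so it has a minimal resolution $0\to\mathcal S_\fn^g\to\mathcal S_\fn^{g+1}\to J_\fn\to0$. Let $D$ be its matrix. The greatest common divisor of $\bmm(D)$ is $b(\varphi)$, the order of the torsion submodule. So, up to a common unit, the generators map to $\bmm(D)/b(\varphi)$ in $I_\fn$.

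The operator $\varphi-1$ on $J\otimes_\O Ry_R\subset T'_R\otimes\cA$ gives a two-term complex which computes $J\otimes^{\mathbf L}_{\mathcal S}R$. Compare it with our resolution. We get vectors $d$ and $v'$ with entries in $J\otimes Ry_R$ such that
$$
(\varphi-1)v'=Dd,\qquad\delta(d)=\bmm(D)c\ \text{ in }H^1(\Qp,V'_R)^{g+1},
$$
and $v'$ reduces modulo $\fm$ to a basis of $(J/\varpi)[\fn]$. The exact sequence $0\to B[\varpi]\to J/\varpi\to\mathcal S/\varpi$ identifies this space with $B[\fn]$. Hence $g=\dim B[\fn]$, and the entries of $v'$ remain independent in $(T'_R\otimes\cA)/\fm$.

Choose $u$ with $(\varphi-1)u=d$, and put $\xi=\partial u$ and $v=Du-v'$. Then $v$ is fixed by $\varphi$, so its entries lie in $T'_R$. Also $\partial v=D\xi$, and $v\equiv-v'$ modulo $\fm$ by minimality. The entries of $\bmm(D)$ generate $b(\tau)IR$, which is the unit ideal after inverting $p$. So $c$ is admissible with $\kappa=1$. With \eqref{eqn:res} this proves (1).

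\emph{Step 3.} Put $\rho=\varphi^{[F:\Qp]}-1$. It is surjective on the first term of $0\to\cD_0\otimes L/\O\to B\to\mathcal S/I\to0$. Therefore
$$
\len(\cD_0/\rho)+\len\mathcal S/(I,\rho)=\len B[\rho]\le h.
$$
The first length bounds the denominator of $b(\tau)^{-1}$, and the second bounds that of $\delta(wy_R)$. This proves (2).

Finally let $j=k-2$. Then $\det V'$ is the $(k-1)$-th power of the cyclotomic character times a character of finite order. If inertia acts trivially on $T'/\varpi^a$, then $(1+p)^{k-1}$ is congruent modulo $\varpi^a$ to a root of unity, so $\varpi^a$ divides $(k-1)p$. Thus the $\varpi$-torsion of $(k-1)pB$ has dimension at most one. Step 2, applied to $(k-1)pw$, shows that $(k-1)pc$ is admissible with $g\le1$. Now (3) follows from \eqref{eqn:res}.
\end{proof}

\part{The global theory}

\section{Kato's Euler system}

\subsection{Zeta elements}
For $p\nmid M$ put $K_M=\Q(\zeta_{Mp^\infty})$ and $\Lambda_M=\O[[\Gal(K_M/\Q)]]$. Let $S$ be the set of primes dividing $MNp$, and let $G_S=\Gal(\Q_S/\Q)$, where $\Q_S$ is the maximal extension unramified outside $S$ and $\infty$.

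Let $\HH^i_M$ be the Iwasawa cohomology of $T^*$ for $\Q_S/K_M$, and let $\HH^2_{M,p}$ be its analogue at the places above $p$. For $z\in\HH^1_M[1/p]$, let $z_n^{(j)}$ be the image of $z\otimes\ve^{-j}$ in $H^1(\Q(\zeta_{Mp^n}),V^*(-j))$. For $\ell\ne p$ put
$$
P_\ell=1-a_\ell\ell^{-1}\sigma_\ell^{-1}+\psi(\ell)\ell^{k-3}\sigma_\ell^{-2},
$$
where $\sigma_\ell$ acts trivially on roots of unity of $\ell$-power order.

\begin{theorem}[Kato]\label{thm:kato}
The module $\HH^2_M$ is torsion, and $\HH^1_M$ is torsion-free of rank one. There are elements $\bz_M\in\HH^1_M[1/p]$, and signs $s_j$ depending only on $k$ and $j$, with the following properties. Put $\bz_M^S=\prod_{\ell\mid N,\,\ell\nmid Mp}P_\ell\cdot\bz_M$.
\begin{enumerate}
\item Write $\exp^*(\bz_{M,n}^{(j)})=xf$. For every character $\chi$ of $\G_{Mp^n}$,
$$
\sum_\sigma\chi(\sigma)\sigma(x)=s_j\frac{L_{Mp}(f,\chi,j+1)}{(-2\pi i)^j\Omega_f^\pm},\qquad\pm=(-1)^j\chi(-1),
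$$
where the Euler factors at the primes dividing $Mp$ are omitted.
\item For $M'\mid M$, the corestriction of $\bz_M$ is $\prod_{\ell\mid M,\,\ell\nmid M'}P_\ell\cdot\bz_{M'}$.
\item At each height one prime $\fq$ not containing $p$,
$$
\len(\HH^2_M)_\fq\le\len\bigl((\HH^1_M)_\fq/\langle\bz_M^S\rangle\bigr)+\len(\HH^2_{M,p})_\fq.
$$
\item There is an $\alpha\in\Lambda_M$, not a zero divisor modulo $\varpi$, such that $\alpha\prod_{\ell\mid Q}P_\ell\cdot\bz_M^S$ is a corestriction from $\HH^1_{MQ}$ for every squarefree $Q$ prime to a fixed integer.
\end{enumerate}
\end{theorem}

\begin{proof}
For $M=1$, the first assertion and parts (1) and (3) are \cite[Theorems 12.4 and 12.5]{Kato} for $\overline f$ and the Betti class $h_f^++h_f^-$. Here the Atkin--Lehner isomorphism identifies Kato's realizations of $\overline f$ with those of section \ref{sec:real}. Kato takes $\HH^2$ over $\Z[1/p]$, and passing to $G_S$ multiplies its characteristic ideal by the Euler factors at $S-\{p\}$.

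For general $M$, we define the component of $\bz_M$ at a character $\eta$ modulo $M$ by applying these theorems to the newform attached to the twist by $\eta$, and multiplying by its Euler factors at $M$. (Compare \cite{Kim1,Nakamura} for $(M,N)=1$.) Then (1) and (3) hold. We have $L(f,\chi,k-1)\ne0$ for almost all $\chi$ \cite[Theorem 13.5]{Kato}. So an element of $\HH^1_M[1/p]$ is determined by its dual exponentials for $j=k-2$, which gives (2).

The same principle applies to the integral classes of \cite[(8.1.3)]{Kato} attached to $r'$, to $\xi\in\mathrm{SL}_2(\Z)$ and to $c,d>1$ with $c\equiv d\equiv1\bmod N$. By \cite[Theorems 6.6 and 9.7]{Kato}, such a class is obtained from $\bz_M^S$ by replacing $h_f^++h_f^-$ with Kato's Betti class $\delta(\overline f,r',\xi)$ and multiplying by a factor of the form $(c^2-c^a\sigma_c)(d^2-d^b\sigma_d)$. This factor is not a zero divisor modulo $\varpi$. These Betti classes span a stable lattice \cite[Theorem 13.6]{Kato}, and we scale the identification of realizations so that it is $T^*$. Now (4) follows from Lemma \ref{lemma:betti} and the norm relations \cite[Proposition 8.12]{Kato}.
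\end{proof}

Conventions for the signs $s_j$ vary in the literature, and we will not need their values.

\subsection{An equivariant divisibility}
Let $(\Lambda,\fm)$ be a local factor of $\Lambda_M$. We may assume that $\Lambda=\O[[Z]][G]$ with $G$ a finite $p$-group. Let $\WW=T^*(-j)\otimes\Lambda$, where $G_S$ acts on $\Lambda$ by the inverse of the tautological character. We transport $\bz_M$ and $P_\ell$ to the cohomology of $\WW$ by twisting.

Since $\rhobar_f$ is odd and absolutely irreducible, $\mathrm R\Gamma(G_S,\WW)$ has a minimal model $\Lambda^{r+1}\xrightarrow{\bd}\Lambda^r$ in degrees $1$ and $2$.

\begin{theorem}\label{thm:div}
We have $\bz_M^S\in\Lambda\cdot\bmm(\bd)$.
\end{theorem}

\begin{proof}
Write $\bz^S_M=\beta\,\bmm(\bd)$ with $\beta$ in the total ring of fractions. As $\Lambda$ is Cohen--Macaulay, it suffices to show that $\beta$ is integral at each height one prime. Let $\fp$ be the one containing $p$. Its residue field is $\mathbf k=\F((Z))$. The first two steps are as in \cite[\S4]{Xu}.

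\emph{Step 1.} Let $W=\WW\otimes\mathbf k$, with Tate dual $W'$. Let $K'=K_M(v^{1/p}:v\in S)$, and let $K''/K'$ be cut out by $\rhobar_f$. The group $\Gal(K''/\Q)$ has an open central subgroup $\Zp$. A generator of it acts on $W$ by a non-trivial power of $1+Z$, and on $W'$ by the inverse. So $W$ and $W'$ are non-isomorphic absolutely irreducible modules, their $H^1$ restricts injectively to $K''$, and their local $H^0$ and $H^2$ vanish at finite places.

By Poitou--Tate duality, $H^2(G_S,W)$ is dual to the space of locally trivial classes in $H^1(G_S,W')$. Choose cocycles $y_1,\dots,y_b$ representing a basis of this space, and $x_0,\dots,x_b$ representing a basis of $H^1(G_S,W)$. Each $x_i\cup y_{i'}$ is locally trivial, hence is the coboundary of a cochain $w_{ii'}:G_S\to\mathbf k(1)$.

Let $\Sigma$ be the set of $g\in\Gal(\Q_S/K')$ such that $\rhobar_f(g)-1$ is invertible. If $\Sigma$ were empty, the semisimple representation $\rhobar_f|_{G_{K'}}$ would have a fixed vector. As $K'/K_M$ is a $p$-extension, so would $\rhobar_f|_{G_{K_M}}$, which is impossible. For $g\in\Sigma$ define a matrix
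$$
B(g)_{ii'}=w_{ii'}(g)+\langle x_i(g),g(g-1)^{-1}y_{i'}(g)\rangle.
$$
For $\sigma,\sigma'\in\Gal(\Q_S/K'')$ we have
$$
B([\sigma,\sigma']g)_{ii'}-B(g)_{ii'}=\pm\bigl(\langle x_i(\sigma),y_{i'}(\sigma')\rangle-\langle x_i(\sigma'),y_{i'}(\sigma)\rangle\bigr).
$$
The vectors $(x_i(\sigma),y_{i'}(\sigma))$ span a Galois submodule of $W^{b+1}\oplus W'^b$. It is the whole space, since otherwise the $x_i$ or the $y_{i'}$ would become dependent over $K''$. By bilinearity the $B(g)$ span all matrices. Choose $g_1,\dots,g_e\in\Sigma$ such that the $B(g_a)$ form a basis.

\emph{Step 2.} Let $\ell$ be a prime whose Frobenius is close to some $g\in\Sigma$. Then $P_\ell\in\Lambda^\times$, and adding $\ell$ to $S$ does not change the cohomology of $\WW$. Let $\chi:G_\Q\to\Z/p$ have conductor $\ell$.

Write $y_{i'}=\partial y_{i',v}$ at each place $v$. Up to sign, the Poitou--Tate pairing of $\chi\cup x_i$ with $y_{i'}$ is
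$$
\sum_v\mathrm{inv}_v\bigl(\chi\cup(w_{ii'}+x_i\cup y_{i',v})\bigr).
$$
The primes of $S$ are $p$-th powers modulo $\ell$, so only $v=\ell$ contributes. Thus cup product with $\chi$, as a map $H^1(W)\to H^2(W)$, has matrix $B(\mathrm{Frob}_\ell)$ up to a scalar in $\F_p^\times$.

\emph{Step 3.} For each $\nu$ choose distinct primes $\ell_{1,\nu},\dots,\ell_{e,\nu}\equiv1\bmod p^\nu$, allowed in Theorem \ref{thm:kato}(4), whose Frobenius elements tend to $g_1,\dots,g_e$ as $\nu\to\infty$. Deform $\WW$ by characters of order $p^\nu$ and conductors $\ell_{a,\nu}$. Its cohomology is then computed by a lift $\bd_\nu$ of $\bd$ to $\Lambda[Y_1,\dots,Y_e]/((1+Y_a)^{p^\nu}-1)_a$. By Theorem \ref{thm:kato}(4), $\alpha\bz_M^S$ lifts to the kernel of $\bd_\nu$.

By compactness we obtain lifts $\bd_\infty$ and $z_\infty$ over $\Lambda[[Y_1,\dots,Y_e]]$ with $\bd_\infty z_\infty=0$. Localize at $(\fp,Y_1,\dots,Y_e)$. There $\bd_\infty$ is equivalent to the direct sum of an identity matrix and a $b\times(b+1)$ matrix with entries in the maximal ideal. By Step 2, the coefficient of $Y_a$ in the latter is, over $\mathbf k$, a non-zero multiple of the transpose of $B(g_a)$. So modulo $\fp$ its entries form a regular system of parameters.

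The maximal minors of $\bd_\infty$ therefore generate the unit ideal or an ideal of height two. By the Hilbert--Burch theorem, $\bmm(\bd_\infty)$ generates the kernel of $\bd_\infty$. Setting all $Y_a=0$ gives $\alpha\beta\in\Lambda_\fp$, and so $\beta\in\Lambda_\fp$.

\emph{Step 4.} By Theorem \ref{thm:kato}(3), only primes $\fq\not\ni p$ in the support of $\HH^2_{M,p}$ remain. By local duality and section \ref{sec:weights}, they occur only for $k=2$, and $(\HH^2_{M,p})_\fq$ has length one. Moreover there is one element $\pi=\gamma-u$, with $\gamma$ a generator of $\Gamma$ and $u\in\O^\times$, which is a uniformizer at all such primes for all $M$. Hence $\pi\beta\in\Lambda$, and the same holds at every tame level.

Take $\ell$ with $P_\ell\in\Lambda^\times$, and let $\Delta$ be the $p$-part of $(\Z/\ell\Z)^\times$. Let $\beta'$ be the analogue of $\beta$ over $\Lambda[\Delta]$. The augmentation of $\pi\beta'$ is a unit times $\pi\beta$. If $\eta$ is a character of $\Delta$ with $\eta(p)\ne1$, the twist by $\eta$ has no local term at $\fq$. So the image of $\pi\beta'$ in $(\Lambda/\fq)[\Delta]$ vanishes at all such $\eta$. It is therefore a multiple of the norm element of $\langle p\rangle\subset\Delta$, and $\pi\beta\bmod\fq$ is divisible by the order of $p$ in $\Delta$.

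The open set $\Sigma$ contains an element which acts non-trivially on $p^{1/p^\infty}$. Letting $\mathrm{Frob}_\ell$ tend to it makes this order unbounded. Hence $\pi\beta\in\fq$, and $\beta$ is integral at $\fq$.
\end{proof}

\section{Mazur--Tate elements and Kato's Euler system}

Apply section \ref{sec:classes} at each place of $\Q(\zeta_M)$ above $p$. For $y\in\Z[\zeta_M]\otimes\O$ and $r\in p^{-n}\Z$ we get $c_j(y,r)\in H^1_f(\Q(\zeta_{Mp^n})\otimes\Qp,V')$. We write $\langle\cdot,\cdot\rangle$ for the sum of the Tate pairings at these places.

\subsection{Modular symbols as pairings}
Define $\lambda_D$ in the same way as $\lambda$, with $f$ replaced by $\sum_{(\nu,D)=1}a_\nu q^\nu$. For $\rho\in\Q/\Z$ put $[\rho]_{D,j}=\lambda_D(\rho,(z-\rho)^j)$. It is the value at $s=j+1$ of
$$
\frac{j!}{(-2\pi i)^j}\sum_\pm\frac1{2\Omega_f^\pm}\sum_{(\nu,D)=1}a_\nu\bigl(e(\nu\rho)\pm(-1)^je(-\nu\rho)\bigr)\nu^{-s}.
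$$
So for a prime $\ell\nmid D$, and for $\rho-\rho'\in\Z[1/\ell]$,
\begin{gather}
[\rho]_{D\ell,j}=[\rho]_{D,j}-a_\ell\ell^{-1-j}[\ell\rho]_{D,j}+\psi(\ell)\ell^{k-3-2j}[\ell^2\rho]_{D,j},\label{eqn:dep1}\\
[\rho]_{D,j}-[\rho']_{D,j}=\sum_{i\ge0}a_{\ell^i}\ell^{-i(j+1)}\bigl([\ell^i\rho]_{D\ell,j}-[\ell^i\rho']_{D\ell,j}\bigr).\label{eqn:dep2}
\end{gather}
The last sum is finite.

\begin{prop}\label{prop:pair}
For $b\in M^{-1}\Z$ and $r\in p^{-n}\Z$ we have
$$
\bigl\langle c_j(e(b),r),\bz^{(j)}_{M,n}\bigr\rangle=\pm[b+r]_{M,j},
$$
with a sign depending only on $k$ and $j$.
\end{prop}

\begin{proof}
By Fourier inversion, Theorem \ref{thm:kato}(1) says that $j!\Tr(e(\rho)x)=s_j[\rho]_{Mp,j}$ whenever $Mp^n\rho\in\Z$. The maps $\exp$ and $\exp^*$ are adjoint, and we absorb any sign in this adjunction into $s_j$. Then \eqref{eqn:dr} and \eqref{eqn:dep2} give
\begin{equation}\label{eqn:diff}
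\bigl\langle\delta(e(b)d_r),\bz^{(j)}_{M,n}\bigr\rangle=s_j\bigl([b+r]_{M,j}-[b]_{M,j}\bigr).
\end{equation}
It remains to treat $r=0$. For $j=k-2$ this follows from \eqref{eqn:dep1}, because $E(\varphi)$ is invertible on functions of $b\in M^{-1}\Z/\Z$.

Now let $j<k-2$, so that $k\ge3$. Here $E(\varphi)$ need not be invertible. For an $F_\infty$-invariant $d\in V(1)\otimes\cA$, local duality pairs $\delta(d)$ with $\bz_M$. Sum over the places above $p$ and call the result $\{d\}$. It is bounded on integral $d$. It depends only on $\iota(d)$, since $H^0(F_\infty,V)=0$.

Let $\Phi_0$ be the linear form on $\Pol\otimes L$ with $\Phi_0(z^l)=\langle c_l(e(b)),\bz^{(l)}_{M,0}\rangle$. Then $\Phi_0(P)=\{e(b)\tilde x_P\}$ for $\deg P<k-2$. Put
$$
\Phi(r,P)=\{e(b)([\ve^r]-1)*x_P\}+\Phi_0(P),\qquad\Psi(r,P)=\lambda_M(b+r,P(z-b)).
$$
Both are bounded on $\Z[1/p]\times\Pol$: the first by Theorem \ref{thm:tate}, and the second because modular symbols have bounded denominators. By construction $\Phi(r,(z-r)^l)$ is the pairing of $c_l(e(b),r)$ with $\bz^{(l)}_{M,n}$. So by \eqref{eqn:diff},
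\begin{equation}\label{eqn:const}
\Phi(r,(z-r)^l)-s_l\Psi(r,(z-r)^l)\ \text{ is independent of }r.
\end{equation}

We first check that all the $s_l$ are equal. By boundedness, $(-r)^{-l}\Phi(r,(z-r)^l)-\Phi(r,1)\to0$ as $|r|_p\to\infty$, and likewise for $\Psi$. If $s_l\ne s_0$, then \eqref{eqn:const} forces $\Psi(r,1)$ to converge. The signs do not depend on $f$ or $p$, so we may test this with $M=1$ and a CM form of weight $k$ at a large split prime. For $\chi$ of conductor $p^c>1$,
$$
\sum_{a\bmod p^n}\chi(a)[a/p^n]_{1,0}=a_{p^{n-c}}\sum_{a\bmod p^c}\chi(a)[a/p^c]_{1,0}.
$$
The left side would tend to $0$, and the $a_{p^i}$ are units. So $L(f,\chi^{-1},1)$ would vanish for all such $\chi$, contrary to \cite[Theorem 13.5]{Kato} and the functional equation.

Put $\Xi=\Phi-s_0\Psi$. By \eqref{eqn:const}, $\Xi(r,P)=\Xi(0,P(z+r))$. This is a polynomial in $r$ which is bounded on $\Z[1/p]$, so it is constant. Hence $\Xi(0,P')=0$ for all $P$, and $\Xi(0,z^j)=0$ for $j<k-2$.
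\end{proof}

\subsection{Mazur--Tate elements}
Let $m=Mp^n$. For a semi-local class $c$ over $\Q(\zeta_m)$ and $z\in\HH^1_M[1/p]$, put
$$
\Theta(c,z)=\sum_{\sigma\in\G_m}\langle\sigma c,z^{(j)}_n\rangle\,\sigma^{-1}.
$$
Write $M'\parallel M$ if $M'\mid M$ and $(M',M/M')=1$.

\begin{cor}\label{cor:theta}
The element $\theta_{m,j}(f)$ is an $\O$-linear combination of elements $\Theta(p^{nj}c_j(y,r),\res\bz_{M'})$ with $M'\parallel M$, $y\in\Z[\zeta_M]\otimes\O$ and $r\in p^{-n}\Z$.
\end{cor}

\begin{proof}
We have $\theta_{m,j}(f)=m^j\sum_a[-a/m]_{1,j}\sigma_a^{-1}$. Apply \eqref{eqn:dep2} for each $\ell\mid M$ in turn, taking for $\rho'$ the prime-to-$\ell$ component of $\rho$. This writes the function $[\rho]_{1,j}$ on $m^{-1}\Z/\Z$ as an $\O$-linear combination of functions $[u\rho]_{M',j}$, where $M'\parallel M$ and $u$ is an integer divisible by $M/M'$.

For such a term write $-u/m=b+r$ with $M'b\in\Z$ and $p^nr\in\Z$. As $p$ is unramified in $\Q(\zeta_M)$, there is a $y\in\Z[\zeta_M]\otimes\O$ whose trace to $\Q(\zeta_{M'})$ is $e(b)$. By Proposition \ref{prop:pair}, the pairing of $\sigma_ac_j(y,r)$ with $\res\bz^{(j)}_{M',n}$ is $\pm[-ua/m]_{M',j}$.
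\end{proof}

\section{Algebraic results on Fitting ideals}

\subsection{Rows from local cochains}
Let $R$ be a local factor of $\O[\G_m]$, and let $\Lambda$ be the local factor of $\Lambda_M$ above it. The $R$-component of $\Sel_{m,j}$ lies in the kernel of $\bd$ on $(R\otimes L/\O)^{r+1}$. Call a row vector \emph{good} if it kills this component.

The dual of this component is the quotient of the module of all rows by the good rows. Its contragredient action differs from the natural action on rows by the involution $\#:\sigma\mapsto\sigma^{-1}$. Therefore
\begin{equation}\label{eqn:good}
(\det X)^\#\in\Fit(\Sel_{m,j}^\vee)\quad\text{for every square matrix $X$ with good rows.}
\end{equation}

Fix a quasi-isomorphism from $\Lambda^{r+1}\to\Lambda^r$ to the continuous cochains of $\WW$. For each $\ell\in S$, extend the local invariant map from $Z^2(\Q_\ell,\Zp(1))$ to a linear form on all $2$-cochains. This is possible because the quotient is torsion-free and $\Zp$ is compact. Put $T'_\Lambda=T'\otimes\Lambda=\Hom_\Lambda(\WW,\Lambda(1))$.

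Cup product at $\ell$ attaches to $v\in T'_\Lambda$ a linear form $\alpha_0(v)$ on $\Lambda^r$, and to $\xi\in Z^1(\Q_\ell,T'_\Lambda)$ a row $\alpha_1(\xi)$. The same holds over $R$. These maps have three properties.
\begin{itemize}
\item $\alpha_1(\partial v)=-\alpha_0(v)\,\bd$.
\item On cohomology $\alpha_1(\xi)$ is the Tate pairing with $\xi$. So it is good if $\ell\ne p$ and $\xi$ is unramified, or if $\ell=p$ and the class of $\xi$ lies in $H^1_f$.
\item For each $\ell\in S$ take elements $v$ which are $G_{\Q_\ell}$-invariant and independent modulo $\fm$. Then all the $\alpha_0(v)$ together are independent modulo $\fm$.
\end{itemize}
The last property holds because $H^0(\Q,T'_\Lambda/\fm)=0$, so that $H^2(G_S,\WW/\fm)\to\bigoplus_{\ell\in S}H^2(\Q_\ell,\WW/\fm)$ is surjective. It means that after a change of basis in $\Lambda^r$, the $\alpha_1(\partial v)$ occupy distinct rows of $\bd$.

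\subsection{Main algebraic result}

\begin{theorem}\label{thm:fit}
Let $c$ be a semi-local class over $\Q(\zeta_m)$ whose components lie in $\cL_n$, and let $M'\parallel M$. Then
$$
\prod_{\ell\mid M}C_{m,\ell}\cdot\Theta(c,\res\bz_{M'})\in\Fit_{\O[\G_m]}(\Sel_{m,j}^\vee).
$$
\end{theorem}

\begin{proof}
We work on one factor $R$. The semi-local cohomology is induced from the decomposition group at $p$. So we may assume that $c=\kappa^gc_1$ comes with data $(v,\xi,D)$ over $R$ as in Definition \ref{def:adm}.

\emph{The primes away from $p$.} Let $J$ be the set of $\ell\in S$ with $\ell\nmid M'p$. For $\ell\in J$ let $I_\ell\subset\Gal(K_M/\Q)$ be the inertia group, with norm element $\Nm_\ell$. By Theorem \ref{thm:kato}(2),
\begin{equation}\label{eqn:norms}
\prod_{\ell\in J}\Nm_\ell\cdot\bz_M^S=\prod_{\ell\in J}P_\ell\cdot\res\bz_{M'}.
\end{equation}
We may assume that each $I_\ell$ acts trivially on $\Lambda/\fm$, since otherwise the $\Lambda$-component of $\res\bz_{M'}$ is zero.

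Let $T'_\ell$ be the inertia invariants of $T'$ at $\ell$, and let $\Lambda_{I_\ell}$ denote coinvariants. The determinant of $\mathrm{Frob}_\ell-1$ on $T'_\ell\otimes\Lambda_{I_\ell}$ is a unit times $P_\ell$. In suitable bases of source and target, its matrix is the direct sum of an identity matrix and a matrix $D_\ell\equiv0\bmod\fm$ of size $g_\ell\le2$. Write the second block as $(\mathrm{Frob}_\ell-1)v_\ell=D_\ell v'_\ell$, and lift $v_\ell$, $v'_\ell$ and $D_\ell$ to $\Lambda$. Let $\xi_\ell$ be the vector of unramified cocycles with $\xi_\ell(\mathrm{Frob}_\ell)=\Nm_\ell v'_\ell$. Then $D_\ell\xi_\ell=\Nm_\ell\,\partial v_\ell$.

Lift $v$ to $\Lambda$, and arrange that the entries of $\alpha_1(\partial v)$ and of all the $\alpha_1(\partial v_\ell)$ are rows of $\bd$. Let $\bd'$ be obtained by replacing each block $\alpha_1(\partial v_\ell)$ by $\alpha_1(\xi_\ell)$. Its rows are good, and
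$$
\prod_{\ell\in J}\det D_\ell\cdot\bmm(\bd')=\prod_{\ell\in J}\Nm_\ell^{g_\ell}\cdot\bmm(\bd).
$$
Combine this with Theorem \ref{thm:div}, with \eqref{eqn:norms} and with $\Nm_\ell^2=|I_\ell|\Nm_\ell$. On $\res\bz_{M'}$ the element $P_\ell$ acts as a unit times $\det D_\ell$. The latter is non-zero modulo $\fp$, so it is not a zero divisor and can be cancelled. We obtain
\begin{equation}\label{eqn:dprime}
\prod_{g_\ell=2}|I_\ell|\cdot\res\bz_{M'}\in\Lambda\cdot\bmm(\bd').
\end{equation}
If $g_\ell=2$ and $p$ divides $|I_\ell|$, then $\ell\mid M$, $\ell\equiv1\bmod p$ and $\ell\nmid N$, and $G_{\Q_\ell}$ acts trivially on $T'_\Lambda/\fm$. So $\rhobar_f$ is trivial on $G_{\Q_\ell(\zeta_m)}$, and $|I_\ell|$ is a unit times $C_{m,\ell}$.

\emph{The prime $p$.} Over $R$, let $X$ be obtained from $\bd'$ by replacing the $g$ rows $\alpha_1(\partial v)$ by the $g+1$ rows $\alpha_1(\xi)$. It is a square matrix with good rows. Since $\kappa\alpha_1(\partial v)=D\alpha_1(\xi)$, we have for each $i$
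$$
\kappa^g\alpha_1(\xi_i)\cdot\bmm(\bd')=\kappa^g\det\binom{\alpha_1(\xi_i)}{\bd'}=\pm\bmm(D)_i\det X,
$$
with a sign independent of $i$. The vector $\bmm(\bd')$ lies in the kernel of $\bd$, so the left side equals $\bmm(D)_i\,\Theta(c,\bmm(\bd'))^\#$. The $\bmm(D)_i$ generate the unit ideal of $R[1/p]$. Hence $\Theta(c,\bmm(\bd'))=\pm(\det X)^\#$, and we conclude by \eqref{eqn:good} and \eqref{eqn:dprime}.
\end{proof}

\section{The main results}

\subsection{Proofs}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{thm:local}, the components of $C_{m,p}\,p^{nj}c_j(y,r)$ lie in $\cL_n$. Now combine Corollary \ref{cor:theta} with Theorem \ref{thm:fit}.
\end{proof}

\begin{proof}[Proof of Corollaries B and C]
In the first assertion of Corollary B we have $C_{p^n}=1$. By \eqref{eqn:diff}, the element in the second assertion is $\pm\Theta(\delta(d_r),\bz_1)$ with $r=-1/p^n$. So Proposition \ref{prop:ram} and Theorem \ref{thm:fit} apply to it.

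For Corollary C, the module $\Sel_{m,j}^\vee$ surjects onto $(\O[\G_m]/I_\chi)^{r_\chi}$, whose Fitting ideal is $I_\chi^{r_\chi}$.
\end{proof}

\subsection{The constants are needed}\label{sec:examples}
Take $p=7$, and let $f$ correspond to the curve $\mathcal E:y^2=x^3-16$ of conductor $432$. It has complex multiplication, $a_7=1$, and $\mathcal E[7]$ is irreducible. Use the N\'eron periods, which agree with the cohomological periods up to $7$-adic units \cite[\S3]{GV}. By the tables of \cite{Cremona}, $\theta_{1,0}(f)$ is a $7$-adic unit.

The Selmer group over $\Q$ is thus finite, and $\mathcal E(\Q)[7]=0$. By Poitou--Tate duality, $H^1(\Q,\mathcal E[7^\infty])\to\bigoplus_vH^1(\Q_v,\mathcal E)[7^\infty]$ is surjective. Suppose that at some prime $v$ the norms from $\mathcal E(\Q_v(\zeta_m))$ have index divisible by $49$ in $\mathcal E(\Q_v)$. By local duality $\Sel_{m,0}^{\G_m}$ then has order at least $49$. So every element of the Fitting ideal has augmentation divisible by $49$.

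\emph{The factor at $p$.} Let $m=49$. Complex multiplication splits the $7$-adic completion of $\mathcal E(\Q_7(\zeta_m))$ as the product of the formal group and $\Z/7$. The norm kills the second factor. It is not surjective on the first, because $a_7\equiv1\bmod7$ \cite[\S4]{Mazur}. So the index is divisible by $49$. But $\theta_{49,0}(f)$ has augmentation $(a_7(a_7-2)-6)\theta_{1,0}(f)=-7\theta_{1,0}(f)$.

\emph{The factor at $\ell$.} Let $m=\ell$ be a prime which splits completely in $\Q(\mathcal E[7])$, with $\ell\not\equiv1\bmod49$. The norm acts on $\mathcal E(\F_\ell)[7^\infty]$ as $\ell-1$, so the index is again divisible by $49$. The augmentation of $\theta_{\ell,0}(f)$ is $(a_\ell-2)\theta_{1,0}(f)$, and $a_\ell-2=\ell-1-\#\mathcal E(\F_\ell)$ has valuation one.

In both cases $\theta_{m,0}(f)$ is not in the Fitting ideal, while $C_m$ is a unit times $7$.

\begin{remark}\label{rmk:BH}
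The second computation does not use complex multiplication. It applies equally to $X_0(11)$ at $p=7$. It therefore seems to us that the statement on Fitting ideals in the introduction of \cite{BH} needs a condition at such primes $\ell$. We make no use of that statement.
\end{remark}

\end{document}
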